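\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{otherthm}{Theorem}[section]
\newtheorem{lemma}[otherthm]{Lemma}
\newtheorem{proposition}[otherthm]{Proposition}
\newtheorem{corollary}[otherthm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}
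\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Denseness of domination in the H\"older topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear cocycles, and more generally vector bundle automorphisms, with fibers of dimension at least $3$ over a translation of a torus. For almost every translation and every exponent $\alpha<1$, we prove that the homotopy class is the only obstruction to $C^\alpha$-approximation by cocycles with a dominated splitting. This was previously known for uniform approximation. The result follows from a flexibility theorem: up to a scalar factor, a Lipschitz cocycle with no dominated splitting is a $C^\alpha$-limit of conjugates of any prescribed isometric cocycle in its homotopy class. Nothing is assumed about Lyapunov exponents or closeness to a constant. The main new tool is a tower that amplifies perturbations exponentially while having little effect on the long products.
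\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flexibility and regularity}

Linear cocycles over minimal dynamics are very flexible if perturbations are measured in the uniform norm. An idea of Ma\~n\'e, developed in \cite{B02,BV}, allows one to mix any Lyapunov exponents that are not held apart by a dominated splitting. It leads to the fact that every cocycle over a finite-dimensional minimal base can be perturbed so as to become either dominated or conformal \cite{AB,B13,BN}. Bochi \cite{B15} completed the picture for minimal diffeomorphisms and fibers of dimension at least $3$: inside a homotopy class, domination is either impossible or dense. The corresponding results for $\SL(2,\R)$ had been found by Avila, Bochi and Damanik \cite{ABD1,ABD2}, who used them to prove that Cantor spectrum is generic for continuous Schr\"odinger potentials.

These proofs spread a correction along a very tall tower. The base of the tower is very thin, and the perturbation has no useful modulus of continuity. Stronger topologies can indeed give a different picture. Over a hyperbolic base, typical H\"older cocycles have nonzero exponents whether or not they are dominated \cite{Viana}. Over an irrational rotation, the exponents depend continuously on analytic cocycles \cite{AJS}. So one may suspect that denseness of domination is an effect of the weakness of the uniform topology.

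We show that this is not so for quasi-periodic cocycles. Over almost every translation of a torus, the theorem of \cite{B15} holds in every H\"older topology below Lipschitz.

\subsection{Domination and the problem of H\"older denseness}

Let $X=\T^d=\R^d/\Z^d$, $d\ge1$, with the distance $|x-y|$ induced by the maximum norm. Let $f(x)=x+\omega$ be a minimal translation. The separation and the covering radius of an orbit segment are
$$
\sep(t)\coloneqq\min_{0<j\le t}|j\omega|,\qquad
\cov(t)\coloneqq\max_{x\in X}\min_{0\le j<t}|x-j\omega| .
$$
Let $\beta(\omega)$ be the supremum of the numbers $\beta\in[0,1]$ such that, for every integer $K\ge1$,
\begin{equation}\label{e.arith}
\cov(t)<\sep(Kt)^\beta\quad\text{for infinitely many integers }t.
\end{equation}
\emph{For Lebesgue almost every $\omega$ we have $\beta(\omega)=1$. For every Diophantine $\omega$ we have $\beta(\omega)>0$.} These facts are classical and are recalled in \S\,\ref{ss.arith}.

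Let $\E$ be a smooth real vector bundle over $X$ with fibers of dimension $m$. We realize it as a subbundle of a trivial Euclidean bundle. This gives $\E$ a Riemannian metric and lets us regard bundle maps as matrix-valued functions on $X$, so that their H\"older norms make sense. Let $\Aut(\E,f)$ be the space of continuous automorphisms of $\E$ covering $f$. Its path components are the \emph{fibered homotopy classes}. For $A\in\Aut(\E,f)$ we write $A(x)\colon\E_x\to\E_{fx}$ and $A^n(x)=A(f^{n-1}x)\cdots A(x)$. If $\E$ is trivial, then $A$ is a \emph{linear cocycle}.

For $0<\alpha<1$, let $\Aut^\alpha(\E,f)$ be the set of automorphisms that are $C^\alpha$-limits of smooth ones, with the $C^\alpha$ topology. It contains every automorphism that is H\"older with an exponent larger than $\alpha$.

A \emph{dominated splitting of index $k$} for $A$, where $0<k<m$, is a continuous invariant splitting $\E=\E^1\oplus\E^2$ with $\dim\E^1=k$ such that, for some $n\ge1$, we have $\|A^n(x)v_1\|>\|A^n(x)v_2\|$ for all $x$ and all unit vectors $v_i\in\E^i_x$. Having such a splitting is an open condition in the uniform topology \cite{BDV}.

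\begin{theorem}\label{t.dense}
Let $m\ge3$ and $0<\alpha<\beta(\omega)$. Every fibered homotopy class $\cC\subset\Aut(\E,f)$ satisfies one of the following:
\begin{enumerate}
\item\label{i.a} the only continuous invariant subbundles of elements of $\cC$ are $0$ and $\E$;
\item\label{i.b} the automorphisms with a dominated splitting form an open and dense subset of $\cC\cap\Aut^\alpha(\E,f)$.
\end{enumerate}
\end{theorem}

For instance, for almost every $\omega$ and every $\alpha<1$, each smooth cocycle $\T^d\to\SL(m,\R)$, $m\ge 3$, that is homotopic to a constant is a $C^\alpha$-limit of dominated ones. In \S\,\ref{ss.finest} we deduce a description of the finest dominated splitting on an open and dense subset of $\Aut^\alpha(\E,f)$.

Earlier denseness results beyond the uniform topology have a different scope. Fabbri, Johnson and Zampogni \cite{FJZ} treat H\"older $\SL(2,\R)$-cocycles over generic flows on the two-torus. KAM methods, as in \cite{Eliasson}, apply near constant cocycles. Avila, Jitomirskaya and Sadel \cite{AJS} treat analytic one-frequency cocycles, but they use complex perturbations and assume that the Lyapunov exponents are not all equal. Duarte and Klein \cite{DK} showed that homotopical obstructions prevent the extension of that result to several frequencies. We know of no earlier global result in a H\"older topology for real cocycles with $m\geq3$.

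\subsection{Closures of conjugacy classes}

Theorem~\ref{t.dense} comes from a stronger statement. If $H\in\Aut(\E,\id)$, then the \emph{conjugate} $HAH^{-1}$ of $A$ is the automorphism $x\mapsto H(fx)A(x)H(x)^{-1}$.

\begin{theorem}\label{t.flex}
Let $m\ge3$ and $0<\alpha<\beta(\omega)$. Let $A\in\Aut(\E,f)$ be a Lipschitz automorphism with no dominated splitting, and let $\phi\coloneqq|\det A|^{1/m}$. Let $A_0$ be any Lipschitz isometric automorphism in the fibered homotopy class of $A$. Then there are smooth $H_i\in\Aut(\E,\id)$ with determinant $1$ such that
$$
\phi\cdot H_iA_0H_i^{-1}\to A\quad\text{in the $C^\alpha$ norm.}
$$
\end{theorem}

An automorphism $A_0$ as in the statement always exists: take the isometric factor in the polar decomposition of $A$. So a Lipschitz automorphism is a $C^\alpha$-limit of automorphisms that are conformal for some metric if and only if it has no dominated splitting. In particular, a H\"older-small perturbation makes all its Lyapunov exponents equal. In \S\,\ref{ss.cob} we use Theorem~\ref{t.flex} to characterize H\"older limits of coboundaries.

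The closest precedent is \cite[Theorem~3]{ABD1}, which concerns $\SL(2,\R)$ and the uniform topology. Theorem~\ref{t.flex} is false in the analytic topology: see \S\,\ref{ss.higher}.

\subsection{Comments on the proofs and organization of the paper}

The proof in \cite{B15} first makes the automorphism conformal and then finds an almost invariant plane field. We cannot follow this route, since the first step gives no control on the conformal structure.

We start from a simple observation. On a tower whose base has size $r$, a perturbation of amplitude $\eta\ll r^\alpha$ is H\"older-small. It is still large enough to make $A$ constant on each level, and to imitate any orbit segment that starts within distance $\eta$. We show that, in the absence of domination, such perturbations can send any flag to any other flag in controlled time. This allows us to prescribe the growth of products along a tower.

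We use this freedom twice. First we make the growth along all orbits much slower than the fastest growth available. Then we build \emph{amplifiers}: towers along which the product grows at a rate comparable to the fastest one and then returns to moderate size. An exponentially small change at the turning point has a large effect on the total product. The delicate point is to switch an amplifier off near the boundary of its base without creating large products. We do this by switching its pieces on from the middle outwards.

Finally, we move the whole difference between the perturbed automorphism and $A_0$ into the bases of the amplifiers. There we write it as a product of a \emph{bounded} number of unipotent factors, each of which is cancelled by one amplifier. This is the step that needs $m\ge3$. As in \cite{B15}, it rests on the theorem of Calder, Siegel and Williams on the width of homotopies.

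The exponential sensitivity of nearly cancelling products also underlies the examples of discontinuity of Lyapunov exponents in \cite{BoV,WY}. Other sources are credited where they are used.

Section~\ref{s.cons} derives the consequences of Theorem~\ref{t.flex}. Section~\ref{s.ingr} contains the tools for its proof, which is given in Section~\ref{s.proof}. Section~\ref{s.comments} discusses the hypotheses and some open questions. The towers are constructed in Appendix~\ref{s.app}.

\section{Consequences of Theorem~\ref{t.flex}}\label{s.cons}

In this section $0<\alpha<\beta(\omega)$.

\subsection{Deduction of Theorem~\ref{t.dense}}

Suppose that (\ref{i.a}) fails, so that some element of $\cC$ has a continuous invariant subbundle $\F\ne0,\E$. After a conjugacy close to the identity, we may assume that $\F$ is smooth. The automorphism is block triangular with respect to $\F\oplus\F^\perp$. Shrink the off-diagonal block to zero, approximate the diagonal blocks by smooth ones, and take their isometric polar factors. This gives a smooth isometric $A_0\in\cC$ that preserves $\F$ and $\F^\perp$.

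It suffices to approximate a smooth $A\in\cC$ with no dominated splitting. By Theorem~\ref{t.flex}, $A$ is as close as we wish to some $\phi HA_0H^{-1}$. Let $D_\delta$ be multiplication by $e^\delta$ on $\F$ and the identity on $\F^\perp$. For $\delta>0$, the splitting $H\F\oplus H\F^\perp$ is dominated for $\phi HD_\delta A_0H^{-1}$. These automorphisms converge to $\phi HA_0H^{-1}$ in $C^\alpha$ as $\delta\to0$. \qed

\subsection{The finest dominated splitting}\label{ss.finest}

Every automorphism has a finest dominated splitting, which may consist of a single bundle \cite{BDV}. Call an automorphism \emph{homotopically irreducible} if its class satisfies (\ref{i.a}). A bundle on which $A$ is homotopically irreducible cannot be split even by $C^0$-small perturbations. In dimension at least $3$, this is the only robust reason for a bundle not to split.

\begin{corollary}
For every $A$ in an open and dense subset of $\Aut^\alpha(\E,f)$, and every bundle $\F$ of the finest dominated splitting of $A$, either $\dim\F\le2$ or $A|\F$ is homotopically irreducible.
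\end{corollary}

\begin{proof}
The number of bundles is bounded and lower semicontinuous, so it is locally constant on an open and dense set $\mathcal U$. On $\mathcal U$ the bundles vary continuously. Orthogonal projection identifies nearby bundles and makes the restricted automorphisms uniformly close, hence homotopic. So the asserted property is locally constant on $\mathcal U$, and it is enough to check it for smooth $A\in\mathcal U$.

Since $f$ is an isometry, the bundles of such an $A$ are smooth, by the $C^r$ section theorem \cite{HPS}. If one of them violated the conclusion, Theorem~\ref{t.dense} would split it by a small perturbation that leaves $A$ unchanged on the others. This would increase the number of bundles, which is impossible in $\mathcal U$.
\end{proof}

\subsection{H\"older almost coboundaries}\label{ss.cob}

\begin{corollary}
Let $m\ge3$. A Lipschitz cocycle $A\colon\T^d\to\SL(m,\R)$ is a $C^\alpha$-limit of smooth coboundaries $H(x+\omega)H(x)^{-1}$ if and only if it is homotopic to a constant and has no dominated splitting.
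\end{corollary}

\begin{proof}
Coboundaries have both properties, because $f$ is homotopic to the identity and their iterates are bounded. Both properties pass to uniform limits. The converse is Theorem~\ref{t.flex} with $A_0=I$.
\end{proof}

\section{Ingredients for the proof of Theorem~\ref{t.flex}}\label{s.ingr}

Let $A$ and $A_0$ be as in Theorem~\ref{t.flex}. A linear map between Euclidean spaces is \emph{unimodular} if $|\det|=1$. Dividing by $\phi$, we assume from now on that $A$ is unimodular.

A \emph{constant} is a positive number depending only on $\E$, $f$, $A$, $A_0$ and the exponents fixed in \S\,\ref{ss.scales}. The symbols $C$, $c$ and $O(\cdot)$ refer to constants. The \emph{Lipschitz norm} of a map is its supremum norm plus its Lipschitz constant. For a path of maps, it is taken in both variables. Over small balls we trivialize $\E$ by orthonormal frames with uniformly bounded Lipschitz constants.

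For an isomorphism $P$ of Euclidean spaces, $\mu(P)=(\mu_1(P)\ge\dots\ge\mu_m(P))$ is the list of logarithms of its singular values. We write $\Delta_k$ for the leading principal minor of order $k$ of a matrix.

\subsection{Chains}

An \emph{$\eta$-chain} of length $n$ from $x$ is a sequence of linear maps
$$
L_j=A(f^jx)\,e^{\xi_j}\qquad(0\le j<n),
$$
where $\xi_j$ is a traceless endomorphism of $\E_{f^jx}$ with $\|\xi_j\|\le\eta$. Its \emph{product} is $L_{n-1}\cdots L_0$. We shall use three operations, with $\eta$ small.
\begin{itemize}
\item A \emph{kick} composes one map $L_j$, on either side, with a map of determinant $1$ that is $O(\eta)$-close to the identity.
\item If $|x-y|\le\eta$, a chain from $y$ can be \emph{transplanted} to $x$. We choose a frame near each $f^jy$ and use the same matrices along the orbit of $x$. The product changes only by isometries at its two ends.
\item To \emph{stretch} $P=A^n(x)$ along a subspace $U\subset\E_x$, take for $\xi_j$ the traceless part of $\eta$ times the orthogonal projection onto $A^j(x)U$. Up to a common scalar factor, the new product equals $e^{\eta n}P$ on $U$ and induces the same map as $P$ on $\E_x/U$.
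\end{itemize}
Since $A$ is Lipschitz and $f$ is an isometry, applying a bounded number of these operations to each map gives an $O(\eta)$-chain, whatever the length.

We also use the following fact \cite[\S\,2.6]{BCR}: a positive semialgebraic function of $\eta\in(0,1)$ lies between $\eta^C$ and $\eta^{-C}$ for small $\eta$.

\begin{lemma}\label{l.kick}
Let $P$, $Q$ be composable isomorphisms and let $\eta$ be small. There is a rotation $R$ with $\|R-I\|\le\eta$ such that $\mu(QRP)=\mu(Q)+\mu(P)+O(\log1/\eta)$.
\end{lemma}

\begin{proof}
In suitable orthonormal bases, $QRP=e^{\mu(Q)}Re^{\mu(P)}$, where the exponentials are diagonal matrices and $R$ now ranges over some $\eta$-ball of $\mathrm O(m)$. Hence
$$
|\Delta_k(R)|\,\|\wedge^kQ\|\,\|\wedge^kP\|\le\|\wedge^k(QRP)\|\le\|\wedge^kQ\|\,\|\wedge^kP\| .
$$
The function $\prod_k|\Delta_k|$ is nonzero on a dense subset of $\mathrm O(m)$. The infimum, over all $\eta$-balls, of its supremum on the ball is a positive semialgebraic function of $\eta$. So we can choose $R$ with $|\Delta_k(R)|\ge\eta^C$ for all $k$.
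\end{proof}

\subsection{Steering flags}

In this subsection, $C_0$ is a sufficiently large constant, and the number $\eta>0$ and the integer $t$ satisfy
\begin{equation}\label{e.standing}
\eta\le1/C_0,\qquad\cov(t)\le\eta,\qquad\eta t\ge C_0\log(1/\eta).
\end{equation}
All flags are complete.

\begin{proposition}\label{p.steer}
There is an integer $J_1=J_1(m)$ with the following property. For every $x$, every flag $F$ in $\E_x$ and every flag $F'$ in $\E_{f^{J_1t}x}$, there is an $O(\eta)$-chain of length $J_1t$ from $x$ whose product sends $F$ to $F'$.
\end{proposition}

Qualitative statements of this kind go back to Selgrade \cite{Selgrade}. Our use of permutations is related to \cite{ST} and to the transitions of \cite{BDP}. What matters here is that both the amplitude and the time are controlled up to constant factors. We need two lemmas.

\begin{lemma}\label{l.regular}
From every point there is an $O(\eta)$-chain of length $(m-1)t$ whose product satisfies $\mu_k-\mu_{k+1}\ge\eta t/2$ for all $k$.
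\end{lemma}

\begin{proof}
Fix $k$ and a point $y$. Stretch $A^t(y)$ along the span $U$ of its first $k$ singular vectors, obtaining a product $P'$. The $k$-th singular value of $P'$ is at least the least singular value of $P'|U$. The $(k+1)$-th is at most the norm of the map induced on $\E_y/U$. Therefore $\mu_k(P')-\mu_{k+1}(P')\ge\eta t$. Concatenate one such chain for each $k$, with kicks given by Lemma~\ref{l.kick} in between, and use \eqref{e.standing}.
\end{proof}

The next lemma is a quantitative form of Ma\~n\'e's argument; compare \cite[Proposition~7.1]{BV} and \cite{B13}. It is the only place where the absence of domination is used. We rely on \cite[Theorem~A]{BG}: \emph{$A$ has a dominated splitting of index $k$ if and only if $\mu_k(A^n(x))-\mu_{k+1}(A^n(x))$ grows at least linearly in $n$, uniformly in $x$.}

\begin{lemma}\label{l.tangency}
Let $0<k<m$. For every $x$, every $k$-plane $U\subset\E_x$ and every $(m-k)$-plane $S\subset\E_{f^{3t}x}$, there is an $O(\eta)$-chain of length $3t$ from $x$ whose product sends a nonzero vector of $U$ into $S$.
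\end{lemma}

\begin{proof}
It suffices to find one point $x_k$ for which the statement holds with $2t$ in place of $3t$. Indeed, any orbit comes $\eta$-close to $x_k$ in fewer than $t$ steps. We then transplant the chain from $x_k$, and use $A$ for the remaining steps.

Suppose that there is no such point. Then for every $x$ there are $U$ and $S$ for which no chain of length $2t$, made with at most one stretch and two kicks of size $10\eta$, does the job. Put $U_j=A^j(x)U$ and $S_j=A^{j-2t}(f^{2t}x)S$. The angle between $U_j$ and $S_j$ is at least $\eta$, since otherwise one kick would suffice.

Let $s\in\{0,t\}$ and $P=A^t(f^sx)$. We claim that all unit vectors $v\in U_s$, $w\in S_s$ satisfy
\begin{equation}\label{e.dom}
\|Pw\|\le\kappa\|Pv\|,\qquad\text{where }\kappa\coloneqq\eta^{-2}e^{-\eta t}.
\end{equation}
Stretch $P$ along $\R w$. For some real $a$, the new product sends $v\pm\eta w$ to a multiple of $Pv+(a\pm\eta e^{\eta t})Pw$. If \eqref{e.dom} fails, then for one choice of sign the second term is longer than $\|Pv\|/\eta$. With one kick at each end we then send $\R v$ to $\R Pw\subset S_{s+t}$, a contradiction.

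By \eqref{e.dom}, $\mu_k(P)-\mu_{k+1}(P)\ge\log(1/\kappa)$. Using also the bound on the angles, we get $\|\wedge^kP\|\le\eta^{-C}|\det(P|U_s)|$, and these determinants are multiplicative. All this holds for every $x$. Therefore the maps $M_i=\wedge^kA^t(f^{it}x)$ satisfy
$$
\|\wedge^2M_i\|\le\kappa\|M_i\|^2,\qquad\|M_{i+1}M_i\|\ge\delta\|M_{i+1}\|\,\|M_i\|,\qquad\delta=\eta^{C}.
$$
By \eqref{e.standing} we may assume that $\kappa\le\delta^2/100$.

We finish as in the avalanche principle \cite{GS}. Let $v_i$ be a unit vector most expanded by $M_i$, and let $u_i=M_iv_i/\|M_i\|$. Then $M_i/\|M_i\|$ is $\kappa$-close to $\langle v_i,\cdot\rangle u_i$, and so $|\langle v_{i+1},u_i\rangle|\ge\delta-3\kappa$. Hence $M_i$ sends the cone $\{y:|\langle v_i,y\rangle|\ge\delta\|y\|/2\}$ into the next such cone, and expands its vectors by at least $\delta\|M_i\|/2$. Consequently
$$
\frac{\|\wedge^2(M_{n-1}\cdots M_0)\|}{\|M_{n-1}\cdots M_0\|^2}\le\Big(\frac{4\kappa}{\delta^2}\Big)^n\le25^{-n}.
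$$
The left side equals $e^{\mu_{k+1}-\mu_k}$, evaluated at $A^{nt}(x)$. So $A$ has a dominated splitting of index $k$, contrary to our assumption.
\end{proof}

Let $\cB^+$ and $\cB^-$ be the groups of upper and lower triangular matrices, and let $\cN^\pm$ be their unipotent subgroups. Let $F_\pm$ be the flag of $\R^m$ fixed by $\cB^\pm$. For a permutation matrix $u$, consider the Schubert varieties
$$
\Sigma_u^\pm\coloneqq\overline{\cN^\pm uF_+}=\overline{\cB^\pm uF_+}.
$$
If $w_0$ is the order-reversing permutation, then $\Sigma^-_I$ and $\Sigma^+_{w_0}$ are both the whole flag manifold. Let $s_k$ be the transposition of $k$ and $k+1$.

\begin{proof}[Proof of Proposition~\ref{p.steer}]
We begin with two claims.

\emph{Claim 1. Let $D=e^\mu$ be diagonal, with $\mu_k-\mu_{k+1}\ge\eta t/2$ for all $k$. For any $G\in\Sigma^-_u$ and $G'\in\Sigma^+_u$, there are rotations $R$, $R'$, $O(\eta)$-close to the identity, with $R'DRG=G'$.}

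By compactness and semialgebraicity, there are $n_\pm\in\cN^\pm$ of norm at most $\eta^{-C}$ such that $G$ is $\eta$-close to $n_-uF_+$ and $G'$ is $\eta$-close to $n_+uF_+$. The matrices $D^{-1}n_+D$ and $Dn_-D^{-1}$ differ from $I$ by $O(\eta^{-C}e^{-\eta t/2})$. The flag $G''=n_-(D^{-1}n_+D)uF_+$ satisfies $DG''=(Dn_-D^{-1})n_+uF_+$. By \eqref{e.standing}, $G''$ is $2\eta$-close to $G$ and $DG''$ is $2\eta$-close to $G'$. This proves the claim.

\emph{Claim 2. An invertible matrix $T$ with $\Delta_k(T)=0$ is a limit of elements of $\cB^-s_k\cB^+$.}

There is a nonzero $v$ in the span of $e_1,\dots,e_k$ with $Tv$ in the span of $e_{k+1},\dots,e_m$. After perturbing $T$ and $v$, we may assume also that $v_k\ne0$ and $(Tv)_{k+1}\ne0$. Take $b_\pm\in\cB^\pm$ with $b_+v=e_k$ and $b_-e_{k+1}=Tv$. The affine space $\{T':T'v=Tv\}$ contains $b_-s_kb_+$. So its generic element has $\Delta_k=0$ and $\Delta_i\neq0$ for all $i\ne k$. The permutation in the Bruhat decomposition of such an element preserves $\{1,\dots,i\}$ exactly when $i\ne k$, so it is $s_k$. This proves the claim.

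Write $w_0=s_{k_q}\cdots s_{k_1}$, and put $u_0=I$ and $u_i=s_{k_i}u_{i-1}$. Along the orbit of $x$, place $q+1$ chains given by Lemma~\ref{l.regular}, separated by $q$ windows of length $3t$. Choose orthonormal bases at both ends of each of these chains so that their products $D_0,\dots,D_q$ are as in Claim~1. By Lemma~\ref{l.tangency}, the $i$-th window can be filled with a chain whose product $T_i$ has $\Delta_{k_i}(T_i)=0$. After a kick, Claim~2 gives $T_i=b_i^-s_{k_i}b_i^+$ with $b_i^\pm\in\cB^\pm$.

The flag $F$ enters $D_0$ as an element of $\Sigma^-_{u_0}$. Suppose that it enters $D_{i-1}$ as an element of $\Sigma^-_{u_{i-1}}$. By Claim~1, two kicks make it leave as $(b_i^+)^{-1}u_{i-1}F_+$. It then enters $D_i$ as $b_i^-u_iF_+\in\Sigma^-_{u_i}$. Since $u_q=w_0$, Claim~1 lets it leave $D_q$ as any flag we wish.
\end{proof}

\subsection{Bounded factorization with Lipschitz control}

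Vaserstein \cite{Vaserstein} proved that, for $m\ge3$, a null-homotopic continuous map from a finite-dimensional space to $\SL(m,\R)$ is a product of a bounded number of elementary matrices. We need a version with polynomial Lipschitz bounds and control of the support.

\begin{proposition}\label{p.factor}
Let $m\ge3$. There are nilpotent matrices $\nu_1,\dots,\nu_b$ and a number $C$, depending only on $d$ and $m$, with the following property. Let $g_\sigma\colon X\to\SL(m,\R)$, $\sigma\in[0,1]$, be a path with $g_0=I$ and Lipschitz norm at most $M$, where $M\ge2$. Then
$$
g_1=\exp(\tau_b\nu_b)\cdots\exp(\tau_1\nu_1),
$$
where the functions $\tau_i\colon X\to\R$ have Lipschitz norm at most $M^C$ and vanish at every $x$ such that $g_\sigma(x)=I$ for all $\sigma$.
\end{proposition}

The topological input is the following theorem \cite{CS}, \cite[Corollary~2.6]{SW}; see also \cite[Theorem~3.1]{B15}.

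\begin{otherthm}[Calder--Siegel--Williams]\label{t.CSW}
Let $Y$ be a compact Riemannian manifold with finite fundamental group, and let $d\ge1$. There is a number $b_0(d,Y)$ with the following property. If two maps from a finite complex of dimension $d$ to $Y$ are homotopic relative to a subcomplex, then they are so by a homotopy that is $b_0$-Lipschitz in the time variable.
\end{otherthm}

We combine it with simplicial approximation at the Lipschitz scale, a standard device in quantitative topology (see \cite{CDMW}). Let $W\subset\SO(m)$ be the exponential of a small cube centered at $0\in\mathfrak{so}(m)$.

\begin{lemma}\label{l.halve}
There are $p$ and $C$, depending only on $d$ and $W$, with the following property. If $M\ge1$, then a product of $2p$ maps $X\to W$ that are $M$-Lipschitz is also a product of $p$ maps $X\to W$ that are $CM$-Lipschitz. At points where all the old factors equal $I$, so do the new ones.
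\end{lemma}

\begin{proof}
Take $\delta>0$ such that $W$ contains the $3\delta$-ball around $I$ for a bi-invariant metric. Fix an integer $p>1+b_0(d,\SO(m))/\delta$. Let $\pi\colon W^{2p}\to\SO(m)$ be the product map. Triangulate the cube $W^{2p}$ so that $y_0=(I,\dots,I)$ is a vertex and $\pi$ oscillates by less than $\delta$ on each simplex. Let $Z$ be the $d$-skeleton.

The map $\pi|Z$ is null-homotopic relative to $y_0$, and $\pi_1(\SO(m))$ is finite. Cutting the homotopy of Theorem~\ref{t.CSW} into $p-1$ equal steps, we write $\pi|Z$ as a product of $p-1$ maps into the $\delta$-ball, each equal to $I$ at $y_0$. Approximate them by Lipschitz maps $\kappa_i\colon Z\to W$ with $\kappa_i(y_0)=I$, whose product is $\delta$-close to $\pi|Z$. These maps are fixed once and for all.

Let $\gamma\colon X\to W^{2p}$ have $M$-Lipschitz components. Triangulate $X$ by the standard subdivision of a cubical grid whose mesh is a small multiple of $1/M$. Then $\gamma$ has a simplicial approximation $\bar\gamma$, which takes values in $Z$ and is $CM$-Lipschitz. The point $\bar\gamma(x)$ lies in the smallest closed simplex containing $\gamma(x)$. In particular, $\bar\gamma=y_0$ wherever $\gamma=y_0$. Use the maps $\kappa_i\circ\bar\gamma$ as the first $p-1$ factors. The remaining factor is then $2\delta$-close to $I$ and has the required properties.
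\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.factor}]
Consider the elementary matrices $E_{ij}$, $i\ne j$, and the $m-1$ copies of $\nu=\left(\begin{smallmatrix}-1&-1\\1&1\end{smallmatrix}\right)$ placed in two consecutive rows and columns. They are nilpotent and form a basis of $\mathfrak{sl}(m,\R)$. It suffices to write $g_1$ as a bounded product of factors $\exp(\tau\nu')$, with $\nu'$ in this basis and $\tau$ as in the statement. Such a product fits into a fixed periodic list $(\nu_i)$ after inserting trivial factors.

Use the Gram--Schmidt decomposition $g_\sigma=k_\sigma a_\sigma n_\sigma$, with $k_\sigma$ in $\SO(m)$, $a_\sigma$ positive diagonal, and $n_\sigma$ in $\cN^+$. The three factors have Lipschitz norm at most $M^C$ and equal $I$ wherever $g_\sigma$ does. The factor $n_1$ is a product of elementary matrices in the usual way. For $a_1$, apply $m-1$ times the identity
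$$
\begin{pmatrix}s^{-1}&0\\0&s\end{pmatrix}
=\begin{pmatrix}1&0\\s-s^2&1\end{pmatrix}\begin{pmatrix}1&1-s^{-1}\\0&1\end{pmatrix}\exp\big((s-1)\nu\big),
$$
in which all three parameters vanish at $s=1$.

Subdividing the path $k_\sigma$, we write $k_1$ as a product of $2^jp$ maps $X\to W$, where $2^j$ and the Lipschitz constants are at most $M^C$. Apply Lemma~\ref{l.halve} to consecutive groups of $2p$ factors, and repeat this $j$ times. We are left with $p$ factors whose Lipschitz constants are at most $C^jM^C$, which is polynomial in $M$. If $W$ is small enough, canonical coordinates of the second kind for our basis factor each of them in the required form.
\end{proof}

\subsection{Concentrating the difference between two automorphisms}

Concentrating non-invariance on a small set is a key step in \cite{ABD1,ABD2,B15}. The explicit formulas below do this with Lipschitz bounds and without a stratification.

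\begin{proposition}\label{p.conc}
Let $\chi\colon X\to[0,1]$ be a function that vanishes somewhere on every orbit segment of length $n$. Let $G_\sigma$ be a path of unimodular automorphisms covering $f$, from $G_0=A_0$ to $G_1=G$. Suppose that $M\ge2$ is an upper bound for $n$, for the Lipschitz norms of $\chi$ and of the path, and for $\|G^j(x)\|$ when $0\le j\le n$.

Then there is a path $g_\sigma\in\Aut(\E,\id)$, with determinant $1$ and Lipschitz norm at most $M^C$, such that $g_0=I$, $g_\sigma=I$ on $\{\chi=1\}$, and $Gg_1=HA_0H^{-1}$ for some Lipschitz $H$ with determinant $1$.
\end{proposition}

\begin{proof}
We shall use that inverses, polar factors, and the powers $P^\sigma$ of positive operators ($|\sigma|\le1$) have local Lipschitz constants that are polynomial in the norms of the operator and its inverse.

Define a field of positive operators on $\E$ by
$$
P(fx)=\chi(x)\,G(x)P(x)G(x)^*+(1-\chi(x))I .
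$$
This recursion terminates after $n$ steps. It expresses $P(x)$ as a convex combination of the operators $G^j(f^{-j}x)G^j(f^{-j}x)^*$, $0\le j<n$. So $P^{\pm1}$ have Lipschitz norm at most $M^C$. Let $Y$ be $P^{1/2}$, rescaled to have determinant $1$. On $\{\chi=1\}$, the automorphism $Y^{-1}GY$ is conformal and unimodular, hence isometric. So in its polar decomposition $Y^{-1}GY=\Theta p$, the positive factor $p$ equals $I$ on $\{\chi=1\}$.

Follow the path $G_\sigma$ by the path $Y^{-\sigma}GY^\sigma$, and take isometric polar factors. This gives a path $\Theta_\sigma$ of isometric automorphisms from $A_0$ to $\Theta$, with Lipschitz norm at most $M^C$. Define
$$
Z_\sigma(x)\coloneqq\Theta_{\sigma_1}(f^{-1}x)\cdots\Theta_{\sigma_n}(f^{-n}x)\,A_0^n(f^{-n}x)^{-1},
\qquad\sigma_j\coloneqq\sigma\chi(f^{-1}x)\cdots\chi(f^{-j}x).
$$
All the factors are isometries, so this path has Lipschitz norm at most $M^C$. Also $Z_0=I$. Since $\sigma_n=0$, the formula is unchanged if $n$ is replaced by $n+1$. It follows that
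$$
Z_\sigma(fx)A_0(x)=\Theta_\sigma(x)Z_\sigma(x)\quad\text{whenever }\chi(x)=1.
$$
Thus $k_\sigma\coloneqq\Theta_\sigma^{-1}Z_\sigma A_0Z_\sigma^{-1}$ covers the identity, and it equals $I$ if $\sigma=0$ or $\chi=1$. Put $g_\sigma\coloneqq Yp^{-\sigma}k_\sigma Y^{-1}$. Then $Gg_1=Y\Theta k_1Y^{-1}=(YZ_1)A_0(YZ_1)^{-1}$. The determinants of $g_\sigma$ and $Z_\sigma$ have modulus $1$, so they equal $1$ by continuity in $\sigma$.
\end{proof}

\subsection{Castles with thick margins}

\begin{proposition}\label{p.castle}
For every $\epsilon>0$ there is an integer $K(\epsilon)$, depending only on $\epsilon$ and $d$, with the following property. Let $n\ge1$, let $0<r\le\min\{1/10,\sep(K(\epsilon)n)\}$, and put $\rho=r/K(\epsilon)$. Then there are finitely many nonempty compact sets $V_a$, with closed $\rho$-neighborhoods $V_a^+$, such that:
\begin{enumerate}
\item each $V_a^+$ has diameter at most $r$;
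\item the sets $f^jV_a^+$, for all $a$ and $0\le j<n$, are pairwise disjoint;
\item\label{i.cover} every orbit segment of length $K(\epsilon)n$ has at most $\epsilon K(\epsilon)n$ points outside $\bigcup_a\bigcup_{j<n}f^jV_a$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{s.app}. We call $\bigcup_a\bigcup_{j<n}f^jV_a^+$ a \emph{castle of height $n$}, and the sets $\bigcup_{j<n}f^jV_a$ its \emph{core towers}.

\section{Proof of Theorem~\ref{t.flex}}\label{s.proof}

\subsection{Choice of scales}\label{ss.scales}

Fix exponents $\alpha<\alpha_1<\alpha_2<\beta<\beta(\omega)$. We shall choose a small $\epsilon>0$, and then integers $N$ and $K$ depending on $\epsilon$. Constants do not depend on these three parameters. We write $C_\epsilon$ for numbers that may depend on them.

The integer $t$ is chosen last. It tends to infinity through values satisfying \eqref{e.arith}, and all estimates are for large $t$. Put $r\coloneqq\sep(Kt)$. Comparing volumes gives $\cov(t)\ge1/(2t)$ and $t\le r^{-d}$. So $r\to0$, and each $\eta\in[r^{\alpha_2},r^{\alpha_1}]$ satisfies
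\begin{equation}\label{e.eta}
\eta\ge r,\qquad\eta\ge\cov(t),\qquad\eta t\ge\tfrac12r^{\alpha_2-\beta}.
\end{equation}
In particular, \eqref{e.standing} holds.

Fix a constant $C_*\ge2$ with the following property. Start from an $\eta$-chain, or from a chain given by Proposition~\ref{p.steer}, and apply to each map at most two transplants and one kick of size $\eta$. Then the result is a $C_*\eta$-chain. Every chain below is a $C_*\eta$-chain.

Let $\lambda(\eta)$ be the maximum of $\log\|P\|$ over the products $P$ of all $\eta$-chains of length at most $t$. Clearly $\lambda(\eta)\le Ct$. Stretching $A^t(x)$ along a most expanded line shows that $\lambda(\eta)\ge\eta t/2$. Therefore the nondecreasing function $\lambda$ grows by a factor at most $1/r$ on $[r^{\alpha_2},r^{\alpha_1}]$. This interval contains a geometric progression with ratio $C_*$ and at least $c\log(1/r)$ steps. Hence we can fix $\eta\in[r^{\alpha_2},r^{\alpha_1}]$ such that
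$$
\Lambda\coloneqq\lambda(C_*\eta)\le C\lambda(\eta).
$$
The number $\Lambda$ is our unit of growth. By \eqref{e.eta}, $\log(1/r)=o(\Lambda)$. Since products of chains are unimodular, the product $P$ of any $C_*\eta$-chain of length $n$ satisfies
\begin{equation}\label{e.apriori}
\log\|P^{\pm1}\|\le C\Lambda(1+n/t).
\end{equation}

\subsection{Chains with prescribed growth}

Let $D$ be the diagonal matrix of determinant $1$ with positive entries and $D_{ii}/D_{i+1,i+1}=e^\Lambda$.

\begin{lemma}\label{l.profile}
There is a constant integer $J\geq J_1$ such that the following holds with $\ell\coloneqq Jt$. Let $x\in X$, and let $q_0=0,q_1,\dots,q_n$ be integers with $|q_{i+1}-q_i|\le1$. Then there is a chain from $x$ made of $n$ blocks of length $\ell$, with products $P_0,\dots,P_{n-1}$, and there are isomorphisms $h_i\colon\R^m\to\E_{f^{i\ell}x}$, such that
$$
h_{i+1}^{-1}P_ih_i=D^{q_{i+1}-q_i}U_i,\qquad U_i\in\cN^+,\qquad\log\|h_i^{\pm1}\|,\ \log\|U_i\|=O(\Lambda).
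$$
\end{lemma}

\begin{proof}
Let $J_2$ be an integer to be chosen. We first show that from every point there is a chain of length $2J_2t$ whose product $Q$ satisfies
\begin{equation}\label{e.expand}
cJ_2\Lambda\le\|\mu(Q)\|\le CJ_2\Lambda,
\end{equation}
where $c$ and $C$ do not depend on $J_2$. Take an $\eta$-chain that realizes $\lambda(\eta)$. In each period of length $2t$, follow $A$ until the orbit is $\eta$-close to the initial point of this chain, transplant the chain, and then follow $A$ again. Insert a kick from Lemma~\ref{l.kick} at each junction. As $\mu_1\ge0$ for unimodular maps, we get $\mu_1(Q)\ge J_2\big(\lambda(\eta)-O(\log1/\eta)\big)$. This and \eqref{e.apriori} give \eqref{e.expand}.

Put $J=J_1+2J_2$. The last $2J_2t$ steps of block number $i$ form a chain as above, with product $Q_i$. We choose the first $J_1t$ steps inductively, together with isometries $k_i\colon\R^m\to\E_{f^{i\ell}x}$. The isometry $k_0$ is arbitrary. Given $k_i$, use Proposition~\ref{p.steer} to send the flag $k_iF_+$ to the flag generated by the singular vectors of $Q_i$, taken in an order $w$ of our choice. Define $k_{i+1}$ by Gram--Schmidt. Then $k_{i+1}^{-1}P_ik_i$ is upper triangular with positive diagonal $e^{a_i}$. By \eqref{e.apriori}, $a_i=w\mu(Q_i)+O(\Lambda)$, with an error bound independent of $J_2$.

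Regard $\log D$ as a vector, and let $y_i\coloneqq a_0+\dots+a_{i-1}-q_i\log D$. Its coordinates sum to zero, and
$$
y_{i+1}=y_i+w\mu(Q_i)+z_i,\qquad\|z_i\|\le C\Lambda .
$$
The permutations of a nonzero vector $\mu$ with zero sum have mean zero and span the zero-sum hyperplane. By compactness there is $c_m\in(0,1)$ such that, for any $\mu$ and $y$ in this hyperplane, some $w$ gives $\langle w\mu,y\rangle\le-c_m\|\mu\|\|y\|$. Choose such a $w$ for $\mu=\mu(Q_i)$ and $y=y_i$. By \eqref{e.expand}, we can fix the constant $J_2$ so that $\|z_i\|\le c_m\|\mu\|/2$. Then
$$
\|y_{i+1}\|^2\le\|y_i\|^2-c_m\|\mu\|\|y_i\|+4\|\mu\|^2 .
$$
Since $y_0=0$ and $\|\mu\|=O(\Lambda)$, it follows that $y_i=O(\Lambda)$ for all $i$. The maps $h_i\coloneqq k_ie^{y_i}$ have the required properties.
\end{proof}

Suppose, in the setting of the lemma, that $n\le C_\epsilon$, $i\le i'$, and $q_j\ge q_i$ for $i\le j<i'$. Then
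\begin{equation}\label{e.tent}
P_{i'-1}\cdots P_i=h_{i'}D^{q_{i'}-q_i}Uh_i^{-1},\qquad U\in\cN^+,\qquad\log\|U^{\pm1}\|=O(\Lambda).
\end{equation}
Indeed, $U$ is the product of the matrices $D^{-(q_j-q_i)}U_jD^{q_j-q_i}$, and these conjugations shrink the entries above the diagonal. Write each of these matrices as $I$ plus a strictly upper triangular one, and expand the product. Terms with $m$ or more strictly triangular factors vanish. So $\log\|U\|=O(\Lambda+\log n)=O(\Lambda)$.

\medskip

We now pass from chains to perturbations of $A$. Consider a castle of height $n$ built with our $r$. For each $a$, take a chain of length $n$ from a point of $V_a$, and fix a frame over each $f^jV_a^+$, $0\le j\le n$. Since $r\le\eta$, we can transplant the chain to all points of $V_a^+$. This defines a field $\hat\xi$ of traceless endomorphisms on the castle, such that $Ae^{\hat\xi}$ is a \emph{constant} matrix on each level. We have $\|\hat\xi\|\le C_*\eta$, and $\hat\xi$ is $O(1)$-Lipschitz on each level. We say that $\hat\xi$ \emph{freezes} the given chains. We write $\clip(s)\coloneqq\max\{0,\min\{s,1\}\}$.

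\subsection{Slowing down all orbits}

Let $N_1=\lceil1/\epsilon\rceil$ and $n_1=N_1\ell$. Apply Proposition~\ref{p.castle} with $\epsilon$ and height $n_1$. This is allowed provided that
\begin{equation}\label{e.K1}
K\ge K(\epsilon)N_1J .
\end{equation}
Let $\hat\xi$ freeze chains given by Lemma~\ref{l.profile} with all $q_i=0$. Define
$$
\xi_1(f^jx)\coloneqq\big(1-\dist(x,V_a)/\rho\big)\,\hat\xi(f^jx)\qquad(x\in V_a^+,\ 0\le j<n_1),
$$
and $\xi_1\coloneqq0$ outside the castle. Then $\|\xi_1\|\le C_*\eta$ and $\Lip\xi_1\le C_\epsilon\eta/r$. Put $B\coloneqq Ae^{\xi_1}$.

An orbit segment of length $j$ contains at most $j/n_1$ complete passages through core towers. By \eqref{e.tent}, each of them contributes $O(\Lambda)$ to the logarithm of the norm. The rest of the segment consists of at most $j/n_1+1$ intervals. By Proposition~\ref{p.castle}(\ref{i.cover}), their total length is at most $\epsilon(j+K(\epsilon)n_1)+2n_1$. We apply \eqref{e.apriori} to these intervals and use $j/n_1\le\epsilon j/t$. This gives
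\begin{equation}\label{e.slow}
\log\|B^j(x)^{\pm1}\|\le C\Lambda\big(\epsilon j/t+K(\epsilon)N_1\big)\quad\text{for all }x\in X,\ j\ge0 .
\end{equation}
The first castle plays no further role.

\subsection{The amplifiers}

Let $\nu_1,\dots,\nu_b$ be given by Proposition~\ref{p.factor}, and let $K_0\coloneqq K(1/2)$. Put
$$
N\coloneqq K(\epsilon)N_1^2,\qquad\Gamma\coloneqq N\Lambda,\qquad n\coloneqq b(2N+1)\ell .
$$
Now fix $K$ so that \eqref{e.K1} holds and $K\ge K_0b(2N+1)J$. Take the castle of height $n$ given by Proposition~\ref{p.castle} with $1/2$ in place of $\epsilon$. From now on $V_a$, $V_a^+$ and $\rho=r/K_0$ refer to this castle. Let $V_a'$ be the closed $\rho/2$-neighborhood of $V_a$.

Call a quantity \emph{moderate} if it is at most $e^{C\epsilon\Gamma}$. Call an invertible linear map moderate if its norm and the norm of its inverse are. Products of a bounded number of moderate quantities are moderate. The numbers $e^\Lambda$, $1/r$, $n$ and $C_\epsilon$ are moderate. By \eqref{e.slow} and the choice of $N$,
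\begin{equation}\label{e.Bmod}
B^j(x)\text{ is moderate for }0\le j\le(K_0+1)n .
\end{equation}

\subsubsection*{The chains}
Fix $a$, and identify the fibers over $V_a^+$ with $\R^m$ by a frame. We build a chain of length $n$ from a point of $V_a$. It has $b$ \emph{stages}, each made of $2N+1$ blocks of length $\ell$. The first block of a stage is its \emph{steering block}. The other $2N$ blocks form its \emph{tent}, which is given by Lemma~\ref{l.profile} with $q_j=\min\{j,2N-j\}$. By \eqref{e.tent}:
\begin{itemize}
\item for $1\le j\le N$, the product of the $2j$ central blocks of a tent is moderate;
\item the product of the first $N$ blocks of a tent has the form $h_ND^NUh_0^{-1}$, with $h_0$, $h_N$ and $U$ moderate.
\end{itemize}
We choose the steering blocks in order. Let $S_i$ be the product from the beginning of the chain to the end of the steering block of stage $i$. It is moderate. The nilpotent matrix $\nu_i$ preserves some flag. By Proposition~\ref{p.steer}, we can choose the steering block so that $S_i$ sends this flag to $h_0U^{-1}F_-$, where $h_0$ and $U$ belong to the tent of stage $i$. Then
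$$
\nu_i'\coloneqq(Uh_0^{-1}S_i)\,\nu_i\,(Uh_0^{-1}S_i)^{-1}
$$
is strictly lower triangular and has moderate norm. The product from the beginning of the chain to the midpoint of this tent is $Q_i=h_ND^NUh_0^{-1}S_i$. Conjugation by $D^N$ multiplies each entry below the diagonal by at most $e^{-\Gamma}$. Therefore
\begin{equation}\label{e.gain}
\|Q_i\nu_iQ_i^{-1}\|=\|h_ND^N\nu_i'D^{-N}h_N^{-1}\|\le e^{-\Gamma+C\epsilon\Gamma}.
\end{equation}
Let $\hat\xi$ freeze these chains.

\subsubsection*{Switching them on}
In each stage, give \emph{depth} $0$ to the two central blocks of the tent, depth $1$ to their two outer neighbors, and so on up to depth $N-1$. Give depth $N$ to the steering block. For $0\le j<n$, let $\delta_j$ be the depth of the block containing time $j$. For $x\in V_a^+$ and $s\in[0,N+1]$, put $\theta_j\coloneqq\clip(s-\delta_j)$ and
$$
L_j(x,s)\coloneqq A(f^jx)\exp\big((1-\theta_j)\,\xi_1(f^jx)+\theta_j\,\hat\xi(f^jx)\big).
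$$
This is a $C_*\eta$-chain. Let $\Pi(x,s)$ be its product. Then $\Pi(x,0)=B^n(x)$, while for $s=N+1$ we get the frozen chain.

\begin{lemma}\label{l.switch}
The maps $(x,s)\mapsto\Pi(x,s)^{\pm1}$ have moderate Lipschitz norm.
\end{lemma}

\begin{proof}
Let $s$ range over an interval $[i,i+1]$ with $i$ an integer. Each stage then splits into at most five consecutive pieces, of three kinds.
\begin{itemize}
\item The blocks of depth less than $i$ form one central piece. Its product is moderate and, in our frames, independent of $(x,s)$.
\item There are at most two blocks of depth $i$. Their partial products are moderate by \eqref{e.apriori}.
\item On the blocks of depth greater than $i$, the chain follows $B$. Its partial products there are moderate by \eqref{e.Bmod}.
\end{itemize}
There are at most $5b$ pieces in all, so $\Pi$ is moderate. If $j$ is not in a central piece, then $L_{j-1}\cdots L_0$ and $L_{n-1}\cdots L_{j+1}$ are moderate too. Only these indices $j$ contribute to the telescoping sum for $\Pi(x,s)-\Pi(x',s')$. There are at most $n$ of them, and each $L_j$ is $C_\epsilon/r$-Lipschitz. This proves the bound for $\Pi$, and the bound for $\Pi^{-1}$ follows.
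\end{proof}

For $x\in V_a^+$, let $s(x)\coloneqq(N+1)\clip\big(2-2\dist(x,V_a)/\rho\big)$. This function equals $N+1$ on $V_a'$ and vanishes on the boundary of $V_a^+$. Define $B'(f^jx)\coloneqq L_j(x,s(x))$ on the castle and $B'\coloneqq B$ elsewhere. Then $B'=Ae^{\xi_2}$, with $\|\xi_2\|\le C_*\eta$ and $\Lip\xi_2\le C_\epsilon\eta/r$. Interpolating between these two bounds, we get
\begin{equation}\label{e.holder}
\|B'-A\|_{C^\alpha}\le C_\epsilon\,\eta\,r^{-\alpha}\le C_\epsilon\,r^{\alpha_1-\alpha}.
\end{equation}

\subsection{Cancelling the difference}

Define a path $c_\sigma\in\Aut(\E,\id)$ by
$$
c_\sigma(x)\coloneqq B^n(x)^{-1}\,\Pi(x,\sigma s(x))\quad\text{for }x\in V_a^+,
$$
and $c_\sigma\coloneqq I$ outside $\bigcup_aV_a^+$. We have $c_0=I$. By \eqref{e.Bmod} and Lemma~\ref{l.switch}, the path has moderate Lipschitz norm. The automorphism $G\coloneqq Bc_1$ has the same products as $B'$ across the towers of the castle, but it does not have the large intermediate products.

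We apply Proposition~\ref{p.conc} to $G$, with $\chi(x)\coloneqq\clip\big(2\dist(x,\bigcup_aV_a)/\rho\big)$ and with $(K_0+1)n$ in place of $n$. Let us check its hypotheses. By Proposition~\ref{p.castle}(\ref{i.cover}), every orbit segment of length $(K_0+1)n$ meets $\bigcup_aV_a$. Such a segment visits $\bigcup_aV_a^+$ at most $K_0+1$ times, so the iterates of $G$ along it are moderate by \eqref{e.Bmod}. Fix, once and for all, a Lipschitz path of unimodular automorphisms from $A_0$ to $A$; it is obtained by smoothing a homotopy and normalizing determinants. Continue it by $Ae^{\sigma\xi_1}$ and then by $Bc_\sigma$. The resulting path from $A_0$ to $G$ has moderate Lipschitz norm.

We obtain a path $g_\sigma$ of moderate Lipschitz norm, equal to $I$ outside $\bigcup_aV_a'$, such that $g_0=I$ and $Gg_1$ is conjugate to $A_0$. For each $a$, read $g_\sigma|V_a^+$ in the chosen frame, extend it by $I$ to all of $X$, and apply Proposition~\ref{p.factor}. This gives
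$$
g_1=\exp(\tau_b\nu_b)\cdots\exp(\tau_1\nu_1)\quad\text{on }V_a^+,
$$
where the $\tau_i$ have moderate Lipschitz norm and vanish outside $V_a'$.

Let $j_i$ be the time of the midpoint of the tent of stage $i$. Define $B''$ by
$$
B''(f^{j_i}x)\coloneqq B'(f^{j_i}x)\exp\big(\tau_i(x)\,Q_i\nu_iQ_i^{-1}\big)\qquad(x\in V_a',\ 1\le i\le b),
$$
and $B''\coloneqq B'$ elsewhere. By \eqref{e.gain}, $B''-B'$ has Lipschitz norm at most $e^{-\Gamma+C\epsilon\Gamma}$. The constant $C$ does not depend on $\epsilon$, so we can now fix $\epsilon<1/(2C)$. Together with \eqref{e.holder}, this shows that
$$
\|B''-A\|_{C^\alpha}\to0\quad\text{as }t\to\infty .
$$

It remains to see that $B''$ is conjugate to $A_0$. Over $V_a'$, the automorphism $B'$ follows the frozen chain, so $(B')^{j_i}(x)=Q_i$. Hence, for all $x\in V_a^+$,
$$
(B'')^n(x)=(B')^n(x)\exp(\tau_b\nu_b)\cdots\exp(\tau_1\nu_1)=B^n(x)c_1(x)g_1(x)=(Gg_1)^n(x).
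$$
Outside the castle, both $B''$ and $Gg_1$ equal $B$. Define
$$
H_0(f^jx)\coloneqq(B'')^j(x)\,\big((Gg_1)^j(x)\big)^{-1}\qquad(x\in V_a^+,\ 0\le j<n),
$$
and $H_0\coloneqq I$ outside the castle. Then $H_0$ equals $I$ on the boundary of each level. It is Lipschitz, has determinant $1$, and satisfies $B''=H_0(Gg_1)H_0^{-1}$.

Therefore $B''=HA_0H^{-1}$ for a Lipschitz $H$ with determinant $1$. Approximating $H$ in $C^\alpha$ by smooth automorphisms with determinant $1$ completes the proof of Theorem~\ref{t.flex}. \qed

\section{Further comments and questions}\label{s.comments}

\subsection{The arithmetic condition}\label{ss.arith}

Suppose that $\omega$ is Diophantine, that is, $\dist(k\cdot\omega,\Z)\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all nonzero $k\in\Z^d$. Then $\sep(t)\ge ct^{-\tau}$. The inhomogeneous transference theorem \cite[Chapter~V]{Cassels} gives $\cov(t)=O(t^{-1/\tau})$. Hence $\beta(\omega)\ge\tau^{-2}$.

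By the Borel--Cantelli lemma, almost every $\omega$ satisfies this condition for all $\tau>d$, and also satisfies $\sep(t)\ge c_\delta t^{-1/d-\delta}$ for all $\delta>0$. For such vectors $\beta(\omega)=1$. The inequality in \eqref{e.arith} is an open condition on $\omega$, so $\beta(\omega)=1$ on a residual set as well.

Our method needs towers that are much taller than the time it takes to become $\eta$-dense, and it says nothing when $\beta(\omega)=0$. Does Theorem~\ref{t.dense} hold for every minimal translation?

\subsection{Higher regularity}\label{ss.higher}

Let $d=1$, and let $A$ be the $(m-1)$-th symmetric power of $R_{2\pi x}\diag(2,1/2)$, where $R_\theta$ is the rotation of angle $\theta$. The $2\times2$ cocycle has a positive exponent and is not uniformly hyperbolic \cite{Herman}. All gaps $\mu_k-\mu_{k+1}$ of the symmetric power equal the gap of the $2\times2$ cocycle. So $A$ has distinct Lyapunov exponents and, by \cite{BG}, no dominated splitting.

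By Theorem~\ref{t.flex}, for almost every $\omega$ and every $\alpha<1$, the cocycle $A$ is a $C^\alpha$-limit of cocycles whose exponents are all zero. It is not an analytic limit of such cocycles, since the exponents are continuous in the analytic topology \cite{AJS}. So Theorem~\ref{t.flex} must fail at some level of regularity.

Our proof stops at $\alpha=1$, because making $A$ constant on the levels of a tower is not a $C^1$-small change. We do not know whether Theorem~\ref{t.dense} holds in the $C^1$ or $C^\infty$ topology.

\subsection{Other fibers and other bases}

The hypothesis $m\ge3$ enters only in Lemma~\ref{l.halve}, through the finiteness of $\pi_1(\SO(m))$. For $m=2$, a bounded product of unipotents can only produce bounded winding, so a bounded number of amplifiers cannot cancel an arbitrary difference. Since $\mathrm{SU}(m)$ is simply connected, we expect the same proof to work for complex bundles with $m\ge2$, but we have not written this out.

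The theorem of \cite{B15} covers all minimal diffeomorphisms, whereas we use that $f$ is an isometry in order to transplant long chains. Is domination H\"older-dense, when topology allows it, over skew-shifts? More generally, is it so over minimal diffeomorphisms of zero entropy?

\appendix
\section{Construction of the castles}\label{s.app}

We prove Proposition~\ref{p.castle}. The idea is to cut each orbit at its visits to a family of cubes. The faces of the cubes are arranged so that an orbit rarely comes close to any of them.

Let $p\ge10$ be a large integer, and put $K=p^2$, $T=pn$ and $\rho=r/K$, where $r\le\sep(Kn)$. We shall see that $K(\epsilon)=K$ works if $p$ is large. Implied constants depend only on $d$.

\subsection{Cubes with separated faces}

Let $S\subset X$ be a maximal set such that $|f^js-s'|\ge r/20$ whenever $s,s'\in S$ are distinct and $|j|\le T$. It is finite. By maximality, every orbit segment of length $2T+1$ comes within distance $r/20$ of $S$. Moreover:
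\begin{equation}\label{e.count}
\begin{gathered}
\text{for each $x$ and each interval of $T$ consecutive times $j$,}\\
\text{there are $O(1)$ pairs $(j,s)$ with $|f^jx-s|\le r$.}
\end{gathered}
\end{equation}
Indeed, the corresponding points $f^{-j}s$ lie in the $r$-ball around $x$ and are $r/20$-separated. For equal $s$, this uses $r\le\sep(Kn)$.

Order $S$, and choose numbers $u_s\in[r/20,r/10]$ one after another, subject to the following requirement. If $s\ne s'$, $|j|\le Kn$ and $|f^js'-s|\le r$, then no coordinate of $f^js'-s$ is within $4\rho$ of any of the numbers $\pm u_s\pm u_{s'}$. By \eqref{e.count}, the values of $u_s$ excluded by earlier choices have measure $O(p\rho)=O(r/p)$. So the choice is possible for large $p$. Let $Q_s$ be the closed cube with center $s$ and half-side $u_s$.

Say that $x$ \emph{grazes} at time $j$ if $f^jx$ is within $2\rho$ of the boundary of some $Q_s$. In that case $|f^jx-s|\le r/8$, and some coordinate of $f^jx-s$ is within $2\rho$ of $\pm u_s$. Suppose that this happens for the same coordinate at distinct times $j$, $j'$ with $|j-j'|\le Kn$, and with cubes $Q_s$, $Q_{s'}$. Then
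$$
f^{j-j'}s'-s=(f^jx-s)-(f^{j'}x-s')
$$
has norm at most $r/4$. If $s=s'$, this contradicts $r\le\sep(Kn)$. If $s\ne s'$, it contradicts the choice of $u_s$ and $u_{s'}$. Therefore \emph{an orbit grazes at most $d$ times in any $Kn$ consecutive steps.}

\subsection{End of the proof}

Let $j<j'$ be consecutive times at which an orbit visits $\bigcup_sQ_s$; then $j'-j\le2T+1$. The intervals $[j+in,j+(i+1)n)$, $i\geq0$, that are contained in $[j,j')$ are called \emph{slots}. The point of the orbit at the beginning of such a slot is \emph{marked}, with \emph{label} $a=(s,i)$, where $Q_s$ is the first cube containing the point visited at time $j$. Whether $x$ is marked, and with which label, depends only on which cubes contain the points $f^jx$, $|j|\le2T$.

Call $x$ \emph{good} if it does not graze at any time $|j|\le2T$. Let $V_a$ be the closure of the set of good marked points with label $a$, and discard the empty sets. Each point of $V_a^+$ is within $2\rho$ of a good point with label $a$, so it is itself marked with label $a$. Hence $V_a^+\subset f^{in}Q_s$, which gives (a). Labels are unique, and two marked points on one orbit are at least $n$ steps apart. This gives (b).

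Finally, consider an orbit segment of length $Kn=pT$. A time that lies in no slot is fewer than $n$ steps before a visit. By \eqref{e.count}, there are $O(pn)$ such times in the segment. A time in a slot whose initial point is not good lies within $3T$ of a grazing time. There are $O(T)=O(pn)$ such times in the segment. At all other times the orbit is in a core tower. So the proportion of exceptional times is $O(1/p)$, and (c) holds if $p$ is large. \qed

\end{document}
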